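\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\ba}{\mathbf a}
\newcommand{\M}{\mathcal M}

\begin{document}
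\title[A short proof of the decomposition theorem]{A short proof of the decomposition theorem for moduli of representations of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 14L24, 14D20}
\keywords{moduli spaces, representations of algebras, semi-invariants}

\begin{abstract}
Let $A$ be a finite-dimensional algebra. Chindris and Kinser showed that each irreducible component of a moduli space of semistable representations of $A$ receives a finite birational morphism from a product of symmetric powers of smaller moduli spaces, and that summands which are orbit closures can be discarded. We give a short proof of their full theorem. Beyond the construction of the moduli spaces, the only invariant theory it quotes is Weyl's theorem on vectors and covectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

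\subsection{Context and motivation}
We work over an algebraically closed field $K$ of characteristic zero. An algebra always means a finite-dimensional algebra $A=KQ/I$, where $I$ is an admissible ideal and the quiver $Q$ may have oriented cycles.

To a dimension vector $\dd$ and a weight $\theta$, King \cite{King} attached a projective variety $\M(A,\dd)^{ss}_\theta$ whose points are the $\dd$-dimensional direct sums of $\theta$-stable representations, up to isomorphism. As a set, this variety is therefore assembled from families of stable representations. The decomposition theorem of Chindris and Kinser \cite{CK} says how much of this description survives at the level of varieties. It is a basic tool for computing moduli spaces, for instance those of special biserial algebras \cite{CCKW}. Our purpose is to give it a short and elementary proof.

\subsection{Statement of main result}
The notation is recalled in Section \ref{sec:background}. Informally, a $\theta$-stable decomposition $C=m_1C_1\dotplus\cdots\dotplus m_rC_r$ says that a general point of $C$ takes $m_i$ of its stable composition factors from $C_i$. We write $S^m(Y)=Y^m/S_m$ for the symmetric powers of a projective variety $Y$.

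\begin{theorem}[{\cite[Theorem 1]{CK}}]\label{thm:main}
Suppose that an irreducible, closed, $\GL(\dd)$-invariant subvariety $C$ of $\rep(A,\dd)^{ss}_\theta$ has a $\theta$-stable decomposition $C=m_1C_1\dotplus\cdots\dotplus m_rC_r$, the $C_i\subseteq\rep(A,\dd_i)$ being pairwise distinct $\theta$-stable irreducible components. Put $\widetilde C=\overline{C_1^{\oplus m_1}\oplus\cdots\oplus C_r^{\oplus m_r}}$.
\begin{enumerate}[(a)]
\item We have $\M(C)^{ss}_\theta=\M(\widetilde C)^{ss}_\theta$ whenever $\M(C)^{ss}_\theta$ is an irreducible component of $\M(A,\dd)^{ss}_\theta$.
\item When $C_1$ is the closure of an orbit, there is an isomorphism
\[
\M(\widetilde C)^{ss}_\theta\simeq\M(\overline{C_2^{\oplus m_2}\oplus\cdots\oplus C_r^{\oplus m_r}})^{ss}_\theta .
\]
\item Taking direct sums induces a finite birational morphism
\[
\Psi\colon S^{m_1}(\M(C_1)^{ss}_\theta)\times\cdots\times S^{m_r}(\M(C_r)^{ss}_\theta)\longrightarrow\M(\widetilde C)^{ss}_\theta ,
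\]
which is an isomorphism if its target is normal.
\end{enumerate}
\end{theorem}

In \cite{CK}, part (c) carries the hypothesis that no $C_i$ is an orbit closure. We do not need it, and the three parts are proved independently.

The substantial part is (b), where semi-invariants must be extended from one dimension vector to a larger one. We attach to $\theta$ a vector space $H_\theta$ of matrices over $A$, with $\theta(x)$ columns for each vertex $x$ of positive weight and $-\theta(y)$ rows for each vertex $y$ of negative weight. One matrix factorization shows that the determinants of these matrices span the semi-invariants of weight $\theta$ in all dimension vectors at once. Oriented cycles cause no trouble, because they contribute only traces of nilpotent maps. Part (b) then amounts to cancelling a nonzero polynomial on $H_\theta$. Part (c) requires no computation with semi-invariants: $\Psi$ is a morphism of projective varieties, and the Jordan--H\"older theorem describes its fibers.

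\subsection{Relation to existing literature}
For path algebras of acyclic quivers, $\theta$-stable decompositions and the product formula are due to Derksen and Weyman \cite{DW11}. Extensions to algebras with relations, under additional hypotheses, appear in \cite{Chi,CC}. The only earlier proof of the full theorem that we know is the one in \cite{CK}.

That proof obtains (b) by passing to an acyclic double of $Q$. Semi-invariants are lifted to the double one vertex at a time by a result of Domokos, the lifted weight is converted into a dimension vector using \cite{IOTW}, and the First Fundamental Theorem for quivers \cite{DW00,SVB} is applied there. The detour serves to find one family of determinants that works for several dimension vectors; see \cite[Remark 5]{CK}. Proposition \ref{prop:span} replaces all of these steps, including the appeal to the theorem for quivers. The way we deduce (b) from it, by multiplicativity of determinants on direct sums, is Bobi\'nski's idea \cite[Lemma 5.1]{Bob}, which is also used in \cite{CK}.

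We do not claim the statement of Proposition \ref{prop:span} as new. It is a form of the spanning theorems of \cite{DW00,DZ,SVB} for quivers and of \cite{DW02,Dom} for algebras, and $H_\theta$ is the presentation space of Derksen and Fei \cite{DF}, whose relation to semistability is studied in \cite{Fei}. Our proof is a shortened version of the symbolic argument of Schofield and Van den Bergh \cite{SVB}, arranged to keep track of the shape of the matrices. The factorization \eqref{eq:factor} takes the place of their auxiliary quiver and open orbit computation.

Finiteness of $\Psi$ is proved in \cite{CK} on affine cones, through the computation of an invariant ring of a disconnected group, a graded finiteness criterion, and an analysis of one-parameter subgroups. We use instead that a proper morphism with finite fibers is finite, as Meinhardt and Reineke do for quivers without relations \cite[Lemma 2.1]{MR}. The arguments for (a) and for the generic injectivity of $\Psi$ are in essence those of \cite{CK}.

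\section{Background}\label{sec:background}

\subsection{Representation varieties}
Let $Q_0$ be the vertex set of $Q$. A path $a$ runs from its tail $ta$ to its head $ha$, and paths are composed like maps. Since $I$ is admissible, every oriented cycle acts nilpotently on every representation of $A$.

Given a dimension vector $\dd$, put $V_x=K^{\dd(x)}$. The affine variety $\rep(A,\dd)$ consists of the tuples $X$ of linear maps $X(a)\colon V_{ta}\to V_{ha}$, one for each arrow $a$, that satisfy the relations in $I$. The group $\GL(\dd)=\prod_x\GL(V_x)$ acts by $(gX)(a)=g(ha)X(a)g(ta)^{-1}$. As in \cite{CK}, all varieties carry the reduced structure. For subsets $Z_i\subseteq\rep(A,\dd_i)$ with $\sum_i\dd_i=\dd$, we regard $\prod_iZ_i$ as a set of block diagonal points of $\rep(A,\dd)$, and $\overline{Z_1\oplus\cdots\oplus Z_r}$ denotes the closure of $\GL(\dd)\cdot\prod_iZ_i$. It is irreducible if all the $Z_i$ are.

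\subsection{Semi-invariants}\label{sec:si}
A \emph{weight} is an element $\theta\in\ZZ^{Q_0}$. We put $\theta(\dd)=\sum_x\theta(x)\dd(x)$. A function $f$ on a $\GL(\dd)$-variety \emph{has weight $\theta$} if
\[
f(gX)=\prod_{x\in Q_0}\det g(x)^{-\theta(x)}\cdot f(X)\qquad\text{for all $g$ and $X$.}
\]
For a closed invariant subvariety $Z\subseteq\rep(A,\dd)$, the regular functions of weight $\theta$ form the space $\SI(Z)_\theta$ of \emph{semi-invariants}. Rational $\GL(\dd)$-modules are completely reducible, so an equivariant surjection between them remains surjective on the elements of a given weight.

We encode $\theta$ by two lists of vertices. The list $x_1,\dots,x_p$ contains each $x$ with $\theta(x)>0$ exactly $\theta(x)$ times, and the list $y_1,\dots,y_q$ contains each $y$ with $\theta(y)<0$ exactly $-\theta(y)$ times.

Weyl's theorem \cite[Theorem 2.6.A]{Weyl} states that the $\SL_d$-invariant polynomial functions of vectors $u_k\in K^d$ and covectors $\xi_l\in(K^d)^*$ are generated by the \emph{pairings} $\xi_l(u_k)$ and the \emph{brackets}, that is, the determinants of $d$ vectors or of $d$ covectors. We use it in the following form.

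\begin{lemma}\label{lem:weyl}
A multilinear function of weight $\theta$, whose arguments are vectors and covectors of the spaces $V_x$, is a linear combination of products of the following kind. Each argument occurs exactly once, and the factors are some pairings, one covector bracket at $x_j$ for each $j=1,\dots,p$, and one vector bracket at $y_i$ for each $i=1,\dots,q$.
\end{lemma}

\begin{proof}
The space of multilinear functions is a tensor product over the vertices, so we may work at a single vertex $x$. If $V_x=0$, a bracket is the empty determinant $1$ and there is nothing to prove. Otherwise apply Weyl's theorem. A vector bracket times a covector bracket is a determinant of pairings, so we only need products with brackets of one kind. Pairings, covector brackets and vector brackets have weights $0$, $1$ and $-1$ respectively. Hence $\theta(x)$ determines the kind and the number of the brackets.
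\end{proof}

\subsection{Moduli spaces of representations}
A representation $X$ is \emph{$\theta$-semistable} if $\theta(\ddim X)=0$ and no subrepresentation $X'$ has $\theta(\ddim X')>0$. Such representations form an abelian category of finite length, whose simple objects are called \emph{$\theta$-stable}. We refer to composition factors in this category as \emph{stable factors}.

Let $Z\subseteq\rep(A,\dd)$ be closed and invariant. Its semistable and stable points form open subsets $Z^{ss}_\theta\supseteq Z^s_\theta$, and $Z$ is called \emph{$\theta$-stable} if $Z^s_\theta\ne\emptyset$. Its moduli space is
\[
\M(Z)^{ss}_\theta=\Proj\bigoplus_{m\ge0}\SI(Z)_{m\theta},
\]
written $\M(A,\dd)^{ss}_\theta$ when $Z=\rep(A,\dd)$. It does not change when $\theta$ is replaced by a positive multiple. We need the following basic properties of this construction \cite[\S\S2--4]{King}.
\begin{enumerate}[(K1)]
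\item A point is $\theta$-semistable if and only if, for some $m\ge1$, a semi-invariant of weight $m\theta$ is nonzero at it.
\item The variety $\M(A,\dd)^{ss}_\theta$ is projective, and there is a good quotient $\pi\colon\rep(A,\dd)^{ss}_\theta\to\M(A,\dd)^{ss}_\theta$. It restricts to a good quotient of $Z^{ss}_\theta$ onto the closed subvariety $\M(Z)^{ss}_\theta$, in which $\pi(Z^s_\theta)$ is open.
\item Two points have the same image under $\pi$ if and only if they have the same stable factors, counted with multiplicity.
\end{enumerate}
If $C$ is closed and invariant in $\rep(A,\dd)^{ss}_\theta$, then $\M(C)^{ss}_\theta$ means $\M(\overline C)^{ss}_\theta=\pi(C)$.

\subsection{\texorpdfstring{$\theta$}{Theta}-stable decompositions}

\begin{definition}[\cite{CK}]\label{def:dec}
Let $C\subseteq\rep(A,\dd)^{ss}_\theta$ be irreducible, closed and invariant. Let $C_i\subseteq\rep(A,\dd_i)$, $1\le i\le r$, be pairwise distinct $\theta$-stable irreducible components, and let $m_i\ge1$. We write $C=m_1C_1\dotplus\cdots\dotplus m_rC_r$, and speak of a \emph{$\theta$-stable decomposition}, if for general $X\in C$ the direct sum of the stable factors of $X$ is isomorphic to a point of $\prod_iC_i^{m_i}$.
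\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Definition \ref{def:dec} and (K3), the map $\pi$ sends a dense subset of $C$, and hence all of $C$, into the closed set $\M(\widetilde C)^{ss}_\theta$. This set is irreducible because $\widetilde C$ is. An irreducible component of $\M(A,\dd)^{ss}_\theta$ contained in it must therefore equal it.
\end{proof}

\section{Removing orbit closures}

We first span the semi-invariants of a given weight by a family of determinants that does not depend on the dimension vector. We then use this family to cancel a fixed direct summand.

\subsection{One family of determinants for all dimension vectors}
Let $x_1,\dots,x_p$ and $y_1,\dots,y_q$ be the lists attached to $\theta$ in Section \ref{sec:si}. Let $H_\theta$ be the finite-dimensional vector space of $q\times p$ matrices $\varphi$ over $A$ in which $\varphi_{ij}$ is a linear combination of paths from $x_j$ to $y_i$. A representation $X$ turns $\varphi$ into a block matrix
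\[
X(\varphi)=\bigl(X(\varphi_{ij})\bigr)\colon\ \bigoplus_{j=1}^pV_{x_j}\longrightarrow\bigoplus_{i=1}^qV_{y_i}.
\]
If $\theta(\dd)=0$, this matrix is square and $c^\varphi(X)=\det X(\varphi)$ is a semi-invariant of weight $\theta$. If $\theta$ vanishes on both $\ddim N$ and $\ddim X$, reordering rows and columns gives
\begin{equation}\label{eq:mult}
c^\varphi(N\oplus X)=\pm\,c^\varphi(N)\,c^\varphi(X),
\end{equation}
where the sign depends only on $\theta$ and the two dimension vectors.

\begin{prop}\label{prop:span}
Let $\theta(\dd)=0$ and let $Z\subseteq\rep(A,\dd)$ be closed and invariant. Then the functions $c^\varphi$, $\varphi\in H_\theta$, span $\SI(Z)_\theta$.
\end{prop}

\begin{proof}
Let $W$ be their span. Consider a sequence $\ba=(a_1,\dots,a_n)$ of paths of positive length, with $n\geq 0$ and repetitions allowed. Let $L(\ba)$ be the space of multilinear functions $F(T_1,\dots,T_n)$ of maps $T_k\in\Hom(V_{ta_k},V_{ha_k})$, and put
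\[
F_\ba(X)=F(X(a_1),\dots,X(a_n)).
\]
Every monomial in the matrix entries of $X$ has this form, so we obtain an equivariant surjection $\bigoplus_\ba L(\ba)\to K[Z]$. By complete reducibility, it suffices to prove that $F_\ba\in W$ whenever $F\in L(\ba)$ has weight $\theta$. We use induction on $n$.

Since $\Hom(V_x,V_y)=V_y\otimes V_x^*$, the substitution $T_k=u_k\xi_k$ identifies $L(\ba)$ with the space of multilinear functions of column vectors $u_k\in V_{ha_k}$ and row vectors $\xi_k\in V_{ta_k}^*$. In particular, an identity in $L(\ba)$ can be checked on maps of this form. We may assume that $F$ is one of the products in Lemma \ref{lem:weyl}.

\smallskip
\emph{Case 1: $F$ contains a pairing $\xi_k(u_l)$.} If $k=l$, then $a_k$ is an oriented cycle and $F$ has the factor $\tr T_k$. As $X(a_k)$ is nilpotent, $F_\ba=0$. If $k\ne l$, write $F=\xi_k(u_l)F'$, and view $F'$ as a multilinear function, again of weight $\theta$, of the map $u_k\xi_l$ and the $n-2$ maps other than $T_k,T_l$. Since $T_kT_l=\xi_k(u_l)\,u_k\xi_l$, we have $F=F'(T_kT_l,\dots)$. Thus $F_\ba=F'_{\ba'}$, where $\ba'$ has the single path $a_ka_l$ in place of $a_k$ and $a_l$, and the induction hypothesis applies.

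\smallskip
\emph{Case 2: $F$ contains only brackets.} (This includes $n=0$.) Say that $u_k$ lies in the vector bracket numbered $i(k)$, and $\xi_k$ in the covector bracket numbered $j(k)$. Then $a_k$ is a path from $x_{j(k)}$ to $y_{i(k)}$, and counting the entries of the brackets gives $n=\sum_i\dd(y_i)=\sum_j\dd(x_j)$. For scalars $t_1,\dots,t_n$, let
\[
B(t)\colon\bigoplus_jV_{x_j}\longrightarrow\bigoplus_iV_{y_i}
\]
be the sum over $k$ of the maps $t_kT_k$ placed in block $(i(k),j(k))$. We claim that the coefficient of $t_1\cdots t_n$ in $\det B(t)$ is $\pm F(T_1,\dots,T_n)$.

This coefficient is multilinear in $T_1,\dots,T_n$, so we may take $T_k=u_k\xi_k$. Let $U$ be the $n\times n$ matrix whose $k$th column is $u_k$ in block $i(k)$ and zero elsewhere. Let $\Xi$ be the $n\times n$ matrix whose $k$th row is $\xi_k$ in block $j(k)$ and zero elsewhere. Then
\begin{equation}\label{eq:factor}
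B(t)=U\,\diag(t_1,\dots,t_n)\,\Xi .
\end{equation}
After reordering the columns of $U$ and the rows of $\Xi$, both are block diagonal, and the determinants of their blocks are the brackets of $F$. So $\det B(t)=\pm t_1\cdots t_nF$, which proves the claim.

For $T_k=X(a_k)$ we have $B(t)=X(\varphi(t))$, where $\varphi(t)\in H_\theta$ is the sum of the elements $t_ka_k$ placed in position $(i(k),j(k))$. Hence $\pm F_\ba$ is a coefficient of the polynomial $t\mapsto c^{\varphi(t)}$. All values of this polynomial lie in $W$. Since $K$ is infinite, so do its coefficients.
\end{proof}

\subsection{Cancelling a fixed summand}

\begin{lemma}\label{lem:cancel}
Let $\theta(\dd)=0$, let $Z\subseteq\rep(A,\dd)$ be closed and invariant, and let $N$ be a $\theta$-semistable representation. Then $\M(\overline{N\oplus Z})^{ss}_\theta\simeq\M(Z)^{ss}_\theta$.
\end{lemma}

\begin{proof}
By (K1), after replacing $\theta$ by a multiple we have a semi-invariant $h$ of weight $\theta$ with $h(N)\ne0$. The maps
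\[
\rho_m\colon\SI(\overline{N\oplus Z})_{m\theta}\longrightarrow\SI(Z)_{m\theta},\qquad \rho_m(f)(X)=f(N\oplus X),
\]
for $m\geq 0$ form a homomorphism of graded rings, so it is enough to show that each is bijective. A semi-invariant that vanishes on $N\oplus Z$ vanishes on all its translates, and so on $\overline{N\oplus Z}$. Thus $\rho_m$ is injective.

Let $\lambda$ be a linear form on $\SI(Z)_{m\theta}$ that kills the image of $\rho_m$. Applying it to $\rho_m(c^\varphi)$ and using \eqref{eq:mult}, we get
\[
c^\varphi(N)\cdot\lambda(c^\varphi|_Z)=0\qquad\text{for all }\varphi\in H_{m\theta}.
\]
Both factors are polynomial functions on the vector space $H_{m\theta}$. The first is not identically zero, because $h^m(N)\neq 0$ and $h^m$ is a linear combination of the $c^\varphi$ by Proposition \ref{prop:span}. So the second is identically zero, and the same proposition gives $\lambda=0$. Thus $\rho_m$ is surjective.
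\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $C_1$ be the closure of the orbit of $N_1$. This orbit meets the nonempty open set $(C_1)^s_\theta$, so $N_1$ is stable. Put $N=N_1^{\oplus m_1}$ and $Z=\overline{C_2^{\oplus m_2}\oplus\cdots\oplus C_r^{\oplus m_r}}$, which consists of the zero representation if $r=1$. Then $\widetilde C=\overline{N\oplus Z}$, since the translates of $\{N\}\times\prod_{i\ge2}C_i^{m_i}$ are dense in both. Now apply Lemma \ref{lem:cancel}.
\end{proof}

\section{The product decomposition}\label{sec:product}

In this section we abbreviate $Y_i=\M(C_i)^{ss}_\theta$ and $Y=\M(\widetilde C)^{ss}_\theta$. These are irreducible projective varieties.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
\emph{Construction.} Let $P=\prod_i((C_i)^{ss}_\theta)^{m_i}$. Direct sums of semistable representations are semistable, so $P\subseteq\widetilde C^{ss}_\theta$. The restriction $\pi\colon P\to Y$ is invariant under $\prod_i\GL(\dd_i)^{m_i}$. A product of good quotients is a good quotient, so this restriction descends to a morphism $\Sigma\colon\prod_iY_i^{m_i}\to Y$. The order of the summands does not affect the isomorphism class of a direct sum, so $\Sigma$ descends further to $\Psi\colon\prod_iS^{m_i}(Y_i)\to Y$.

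\smallskip
\emph{$\Psi$ is finite and surjective.} By (K3), a point of $Y$ is a finite multiset of isomorphism classes of stable representations. A preimage under $\Sigma$ is determined by the way this multiset is distributed among the $\sum_im_i$ summands. So $\Sigma$, and hence $\Psi$, has finite fibers. A morphism of projective varieties with finite fibers is finite. The image of $\Psi$ is closed and equals $\pi(\GL(\dd)\cdot P)$. Since $\GL(\dd)\cdot P$ is dense in $\widetilde C$, this image is $Y$.

\smallskip
\emph{$\Psi$ is birational.} Let $U_i\subseteq Y_i$ be the open set obtained from $\pi((C_i)^s_\theta)$ by removing every $Y_j$ with $j\ne i$ and $\dd_j=\dd_i$. As the components are distinct, some stable point of $C_i$ lies in no other $C_j$. By (K3), the fiber of $\pi$ through this point is its orbit, so its image lies in $U_i$. Thus $U_i\ne\emptyset$, and $\prod_iS^{m_i}(U_i)$ is a dense open subset of the source of $\Psi$.

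The $U_i$ are pairwise disjoint sets of isomorphism classes of stable representations. A point $z\in\prod_iS^{m_i}(U_i)$ can therefore be read off from $\Psi(z)$: its $i$th coordinate is the multiset of those stable factors of $\Psi(z)$ that belong to $U_i$. So $\Psi$ is dominant and is injective on a dense open set. In characteristic zero, such a morphism is birational.

\smallskip
Finally, a finite birational morphism of irreducible varieties with normal target is an isomorphism, because the coordinate rings of the affine open subsets of the target are integrally closed.
\end{proof}

\section{An example application}

The proof of Theorem \ref{thm:main} is complete. We close by showing that the determinants $c^\varphi$ can also prove $\Psi$ to be an isomorphism when normality is not known in advance. The conclusion below is reached in \cite[Example 13]{CK} by quoting results of Lusztig and Faltings to obtain normality.

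\begin{example}
Let $Q$ have arrows $\alpha\colon1\to2$, $\beta\colon1\to3$, $\gamma\colon2\to3$ and $\gamma'\colon3\to2$. Take $I=\langle\gamma\gamma',\gamma'\gamma\rangle$ and $\theta=(2,-1,-1)$. A representation of dimension $(1,1,1)$ is a quadruple $X=(a,b,c,c')$ with $cc'=0$. It is semistable, and then stable, exactly when it is generated at vertex $1$. The irreducible components are $C_1=\{c=0\}$ and $C_2=\{c'=0\}$.

An element $\varphi\in H_\theta$ is a $2\times2$ matrix with rows $\alpha s+\gamma'\beta s'$ and $\beta w+\gamma\alpha w'$, where $s,s',w,w'\in K^2$. Hence
\[
c^\varphi(X)=ab\,F_0+b^2c'\,F_1+a^2c\,F_2,
\]
where $F_0=\det(s,w)$, $F_1=\det(s',w)$ and $F_2=\det(s,w')$. These three polynomials take every triple of values with $F_0\ne0$, so they are algebraically independent. The map $X\mapsto(ab:b^2c')$ identifies $\M(C_1)^{ss}_\theta$ with $\PP^1$, the inverse being $(a:c')\mapsto\pi(a,1,0,c')$. By symmetry the same holds for $C_2$. Thus $\M(C_i)^{ss}_\theta$ is the projective line of linear forms in $F_0,F_i$, and $S^{m_i}(\M(C_i)^{ss}_\theta)$ is the space $\PP^{m_i}$ of binary forms $G_i(F_0,F_i)$ of degree $m_i$.

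Now let $\widetilde C=\overline{C_1^{\oplus m_1}\oplus C_2^{\oplus m_2}}$. The coefficients of the polynomial $\varphi\mapsto c^\varphi$ are semi-invariants of weight $\theta$ on $\widetilde C$. By \eqref{eq:mult} and the surjectivity of $\Psi$, they have no common zero on $\M(\widetilde C)^{ss}_\theta$, so they define a morphism $\delta$ from it to a projective space. By \eqref{eq:mult} again,
\[
\delta\circ\Psi\colon(G_1,G_2)\longmapsto G_1(F_0,F_1)\,G_2(F_0,F_2).
\]
The monomials $F_0^{m_1+m_2-i-j}F_1^iF_2^j$ are linearly independent, so this is the Segre embedding followed by a linear embedding. Therefore $\Psi$ is a surjective closed embedding, and $\M(\widetilde C)^{ss}_\theta\simeq\PP^{m_1}\times\PP^{m_2}$.
\end{example}

\end{document}
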